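\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\io}{\int_\Omega}
\newcommand{\itO}{\int_0^t\!\!\int_\Omega}
\newcommand{\iTO}{\int_0^T\!\!\int_\Omega}
\newcommand{\iiO}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}

\title{A short proof of global generalized solvability for a chemotaxis model
with signal absorption and logistic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

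\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of E.~Lankeit and J.~Lankeit that the Neumann problem for
\begin{align*}
 u_t&=\Delta u-\chi\na\cdot\Big(\frac uv\na v\Big)+\kappa u-\mu u^2,\\
 v_t&=\Delta v-uv
\end{align*}
in a bounded smooth domain of any dimension admits a global generalized solution whenever
$\chi,\kappa\ge0$ and $\mu>0$. The approximate solutions come from a volume-filling model and
linear $L^2$ theory. The main difficulty, strong convergence of $\na\log v$, is settled by one
weighted estimate and Vitali's theorem.
\end{abstract}

\section{Introduction}

For a number of chemotaxis systems it is not known whether classical solutions blow up, and one
then asks in which weaker sense solutions exist for all times. A case in point is
\begin{equation}\label{intro:sys}
 \begin{cases}
  u_t=\Delta u-\chi\na\cdot\big(\frac uv\na v\big)+f(u),\\
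  v_t=\Delta v-uv,
 \end{cases}
\end{equation}
which goes back to Keller and Segel \cite{KS} and describes bacteria moving towards a substance
that they consume. Consumption drives $v$ towards zero, where the sensitivity $\chi/v$ is
singular. For $f\equiv0$ and large data, generalized solutions have been constructed in planar
domains \cite{W16}, and renormalized solutions in radial higher-dimensional settings \cite{W18};
see \cite{survey} for an overview.

With the logistic source $f(u)=\kappa u-\mu u^2$, classical solutions are global if
$0<\chi<\sqrt{2/n}$ and the positive number $\mu$ exceeds $\frac{n-2}n$, \cite{LLclass}. Without
these restrictions, E.~Lankeit and J.~Lankeit obtained global generalized solutions in \cite{LL}.
Their proof first solves a regularized system classically, by local existence theory and
semigroup estimates. Its hardest step is then to show that the approximations of $\na\log v$
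converge \emph{strongly} in $L^2$. Adapting a method from \cite{W15}, they achieve this through
an energy identity for the limit $v$. That identity rests on bounds for $\Delta v$ and $v_t$, on
a compactness argument for $\log v$, and on a second regularization, needed to test the limit
equation with $1/v$.

Later, Fuest \cite[Section 7]{F1} treated arbitrary superlinear degradation, within a related
solution concept. His proof relies on two general theorems on the strong convergence of weighted
gradients for the heat equation with $L^1$ data, to which the first part of \cite{F1} is devoted.
For the logistic source, one may hope to manage with much less:

\smallskip
\textit{Can the solutions of \cite{LL} be constructed from elementary testing procedures for the
approximate problems alone, with no regularity theory and no testing of the limit equation?}
\smallskip

We show that they can. As in \cite{LL}, the initial data are such that
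\begin{equation}\label{cond:init}
 u_0\in C^0(\Ombar),\quad v_0\in W^{1,\infty}(\Om),\qquad u_0\ge0\ \text{ and }\ v_0>0\ \text{ in }\Ombar.
\end{equation}
After recalling the notion of solution (Section \ref{sec:concept}), we solve an approximating
system (Section \ref{sec:approx}), derive three estimates (Section \ref{sec:est}) and pass to the
limit (Section \ref{sec:limit}). This reproves \cite[Theorem 1.1]{LL}:

\begin{theorem}\label{thm:main}
Suppose that $n\ge1$, that $\Om\subset\R^n$ is a bounded domain with smooth boundary, and that
$\chi\ge0$, $\kappa\ge0$ and $\mu>0$. For all $u_0,v_0$ as in \eqref{cond:init} there is a global
generalized solution, in the sense of Definition \ref{def:gen}, of
\begin{equation}\label{sys}
 \begin{cases}
  u_t=\Delta u-\chi\na\cdot\big(\frac uv\na v\big)+\kappa u-\mu u^2&\text{in }\Om\times(0,\infty),\\
  v_t=\Delta v-uv&\text{in }\Om\times(0,\infty),\\
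  \partial_\nu u=\partial_\nu v=0&\text{on }\partial\Om\times(0,\infty),\\
  u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0&\text{in }\Om.
 \end{cases}
\end{equation}
\end{theorem}

Of \eqref{cond:init}, the proof uses only the sign conditions and the boundedness of $u_0$, $v_0$
and $1/v_0$. It owes its brevity to two observations. Firstly, if the approximate taxis term
vanishes at a threshold density, then the approximate densities stay below that threshold, and
their existence follows from a single application of Schauder's theorem. Secondly, the function
$w=-\log v$, normalized to be nonnegative, formally solves $w_t=\Delta w-|\na w|^2+u$. Since the
logistic term controls $u$ in $L^2$, we may test this equation with $w$ rather than with $1$, and
thus bound $\iint(1+w)|\na w|^2$ rather than $\iint|\na w|^2$. The extra factor $w$ makes
$\iint|\na w|^2$ small over the region where $w$ is large. Elsewhere $\na w$ is controlled by
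$\na v$, whose approximations form a Cauchy sequence in $L^2$.

The ingredients have precedents. The threshold is the volume-filling mechanism of Hillen and
Painter \cite{HP}, and weak solutions of such models are constructed in \cite{BKU}. The variable
$w$ is used in \cite{W16,LL}. Splitting a gradient term of favourable sign according to the size
of the unknown, in order to apply Vitali's theorem, is a classical device for equations with
natural growth \cite{BBM}. Closest to its use here is \cite{F2}, where strong convergence of
$\na\log v$ is obtained from a bound on the sets where $v$ is small, for consumption rates
vanishing superlinearly at $v=0$. The treatment of $\log(1+u)$ is due to Winkler \cite{W15}, and
the $L^2$ bound for $u$ and the final lower semicontinuity arguments are as in \cite{LL}. Apart
from textbook facts, the main ones being stated in Section \ref{sec:approx}, everything we need
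is proved below.

\section{The solution concept}\label{sec:concept}

We recall the definitions of \cite[Section 2]{LL}, collecting their common requirements first.
We write $\mathcal D:=C_0^\infty(\Ombar\times[0,\infty))$ and consider pairs $(u,v)$ with $u\ge0$
and $v>0$ a.e.\ in $\Om\times(0,\infty)$ such that
\begin{equation}\label{def:reg}
 \begin{gathered}
 v\in L^\infty_\loc(\Ombar\times[0,\infty))\cap L^2_\loc([0,\infty);W^{1,2}(\Om)),\\
 u,\ |\na\log(1+u)|,\ |\na\log v|\in L^2_\loc(\Ombar\times[0,\infty)),
 \end{gathered}
\end{equation}
and such that
\begin{equation}\label{def:v}
 -\iiO v\varphi_t-\io v_0\varphi(\cdot,0)=-\iiO\na v\cdot\na\varphi-\iiO uv\varphi
 \qquad\text{for all }\varphi\in\mathcal D.
\end{equation}
The first equation of \eqref{sys} is replaced by two opposite inequalities.

\begin{definition}[very weak subsolution]
Such a pair is a \textit{very weak subsolution} of \eqref{sys} if
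\begin{equation}\label{def:sub}
 -\iiO u\varphi_t-\io u_0\varphi(\cdot,0)
 \le\iiO u\Delta\varphi+\chi\iiO u\na\log v\cdot\na\varphi+\iiO(\kappa u-\mu u^2)\varphi
\end{equation}
whenever $0\le\varphi\in\mathcal D$ and $\partial_\nu\varphi=0$ on $\partial\Om\times(0,\infty)$.
\end{definition}

\begin{definition}[weak logarithmic supersolution]
Such a pair is a \textit{weak logarithmic supersolution} of \eqref{sys} if $\ell:=\log(1+u)$
satisfies
\begin{align}\label{def:super}
 -\iiO\ell\varphi_t-\io\log(1+u_0)\varphi(\cdot,0)
 \ge{}&\iiO\Big(\na\ell-\chi\frac u{1+u}\na\log v\Big)\cdot(\varphi\na\ell-\na\varphi)\notag\\
 &+\iiO\frac{\kappa u-\mu u^2}{1+u}\,\varphi
\end{align}
whenever $0\le\varphi\in\mathcal D$.
\end{definition}

\begin{definition}[generalized solution]\label{def:gen}
A \textit{global generalized solution} of \eqref{sys} is a very weak subsolution which is also a
weak logarithmic supersolution.
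\end{definition}

Sufficiently smooth generalized solutions are classical, \cite[Theorem 2.5]{LL}; we will not need
this fact.

\section{An approximating system}\label{sec:approx}

For the rest of the article we fix $\Om,\chi,\kappa,\mu,u_0,v_0$ as in Theorem \ref{thm:main}.
The conditions of Section \ref{sec:concept} are invariant under multiplication of $v$ and $v_0$
by a positive constant, so we may assume that
\[
 \delta\le v_0\le1\qquad\text{with some }\delta>0.
\]
We abbreviate $Q_T:=\Om\times(0,T)$, $f(s):=\kappa s-\mu s^2$ and $g_k(s):=s(1-\frac sk)$. For
integers $k\ge k_0:=\max\{1,\|u_0\|_{L^\infty(\Om)},\frac\kappa\mu\}$ we consider
\begin{equation}\label{sysk}
 \begin{cases}
  u_{kt}=\na\cdot\big(\na u_k-\chi g_k(u_k)\na\log v_k\big)+f(u_k)&\text{in }Q_k,\\
  v_{kt}=\Delta v_k-u_kv_k&\text{in }Q_k,\\
  u_k(\cdot,0)=u_0,\quad v_k(\cdot,0)=v_0&\text{in }\Om
 \end{cases}
\end{equation}
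with no-flux boundary conditions. Thus $k$ is both the threshold density and the time horizon.

Let $V:=W^{1,2}(\Om)$ and $W_T:=\{z\in L^2((0,T);V)\mid z_t\in L^2((0,T);V^*)\}$. For
$F\in L^2(Q_T;\R^n)$ and $G\in L^2(Q_T)$, we say that $z\in W_T$ \textit{solves}
$z_t=\na\cdot(\na z-F)+G$ if, for almost every $t\in(0,T)$,
\begin{equation}\label{weak}
 \langle z_t,\psi\rangle=-\io(\na z-F)\cdot\na\psi+\io G\psi\qquad\text{for all }\psi\in V.
\end{equation}
This includes the no-flux condition, and all equations below are understood in this sense. We
will use four standard results.
\begin{itemize}
\item[(A)] (Lions; \cite[Chapter 3]{LM}, \cite[Chapter 23]{Z}.) The space $W_T$ is continuously
embedded in $C^0([0,T];L^2(\Om))$ and contains $C^1([0,T];V)$ as a dense subspace. Given
$a\in L^\infty(Q_T)$, $z_0\in L^2(\Om)$ and $F,G$ as above, exactly one $z\in W_T$ solves
$z_t=\na\cdot(\na z-F)+G-az$ with $z(\cdot,0)=z_0$. For fixed $a$, the linear map
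$(z_0,F,G)\mapsto z$ is bounded.

\item[(B)] (Aubin--Lions--Simon; \cite[Section 8, Corollary 4]{S}.) Let $Y$ be a Banach space in
which $L^2(\Om)$ is continuously embedded. A bounded subset of $L^2((0,T);V)$ whose time
derivatives are bounded in $L^1((0,T);Y)$ is relatively compact in $L^2(Q_T)$. In particular,
$W_T$ is compactly embedded in $L^2(Q_T)$.

\item[(C)] (Schauder; \cite[Corollary 11.2]{GT}.) A continuous map of a nonempty closed convex
subset of a Banach space into itself has a fixed point if its range is relatively compact.

\item[(D)] (Vitali.) Let $y_j\to y$ in measure on $Q_T$, for example almost everywhere. If
$p\in[1,\infty)$ and $(|y_j|^p)_j$ is uniformly integrable, then $y_j\to y$ in $L^p(Q_T)$. We
note two familiar consequences. If $(y_j)_j$ is bounded in $L^2(Q_T)$, then $y\in L^2(Q_T)$, and
$y_j\to y$ in $L^1(Q_T)$ and weakly in $L^2(Q_T)$. If $(y_j)_j$ is bounded in $L^\infty(Q_T)$ and
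$F_j\to F$ in $L^2(Q_T)$, then $y_jF_j\to yF$ in $L^2(Q_T)$.
\end{itemize}

All our computations are instances of the usual chain rule, which we refer to as \textit{testing
with} $\Phi'(z)\varphi$.

\begin{lemma}\label{lm:test}
Let $z\in W_T$ solve $z_t=\na\cdot(\na z-F)+G$ and take its values in a closed interval
$I\subset\R$. Let $\Phi\in C^1(I)$ be such that $\Phi'$ is Lipschitz continuous and piecewise
$C^1$. Then for all $\varphi\in C^1(\overline{Q_T})$ and $t\in[0,T]$,
\[
 \Big[\io\Phi(z)\varphi\Big]_0^t-\itO\Phi(z)\varphi_t
 =-\itO(\na z-F)\cdot\na\big(\Phi'(z)\varphi\big)+\itO G\,\Phi'(z)\varphi.
\]
\end{lemma}

\begin{proof}
Extending $\Phi$ affinely, we may assume $I=\R$. By \cite[Theorem 7.8]{GT}, $\Phi'(z)$ belongs to
$L^2((0,T);V)$ and has gradient $\Phi''(z)\na z$. In view of \eqref{weak}, it suffices to show
that for every $z\in W_T$ the left-hand side equals $\int_0^t\langle z_t,\Phi'(z)\varphi\rangle$.
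For $z\in C^1([0,T];V)$ this follows by differentiating $\io\Phi(z)\varphi$. In general, we take
such functions $z_j$ with $z_j\to z$ in $W_T$. The left-hand sides converge, because $z_j\to z$
in $C^0([0,T];L^2(\Om))$. Moreover, $\Phi'(z_j)\varphi$ is bounded in $L^2((0,T);V)$ and tends to
$\Phi'(z)\varphi$ in $L^2(Q_T)$, hence weakly in $L^2((0,T);V)$, while $z_{jt}\to z_t$ strongly
in $L^2((0,T);V^*)$.
\end{proof}

For a given density, the signal equation is linear. Its stability estimate will serve both in the
fixed point argument and in the limit $k\to\infty$.

\begin{lemma}\label{lm:signal}
For $0\le a\in L^\infty(Q_T)$, let $v[a]\in W_T$ be the solution of $v_t=\Delta v-av$,
$v(\cdot,0)=v_0$. Then
\begin{equation}\label{v:bounds}
 \delta\,\euler^{-T\|a\|_{L^\infty(Q_T)}}\le v[a]\le1,
\end{equation}
and for any two such functions $a,\tilde a$,
\begin{equation}\label{v:stab}
 \|v[a]-v[\tilde a]\|_{L^2((0,T);V)}^2\le(1+2T)\,\|a-\tilde a\|_{L^1(Q_T)}.
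\end{equation}
\end{lemma}

\begin{proof}
Let $A:=\|a\|_{L^\infty(Q_T)}$. Both $z=v[a]-1$ and $z=\delta\euler^{-At}-v[a]$ solve
$z_t=\Delta z-az+G$, with $G=-a$ and $G=(a-A)\delta\euler^{-At}$, respectively. As $G\le0$ and
$z(\cdot,0)\le0$, testing with $z_+$ gives $\io z_+^2(\cdot,t)\le0$ for all $t$, which proves
\eqref{v:bounds}.

The difference $d:=v[a]-v[\tilde a]$ solves $d_t=\Delta d-ad-(a-\tilde a)v[\tilde a]$ with
$d(\cdot,0)=0$, and $|d\,v[\tilde a]|\le1$ by \eqref{v:bounds}. Testing with $d$ therefore yields
\[
 \frac12\io d^2(\cdot,t)+\itO|\na d|^2\le\|a-\tilde a\|_{L^1(Q_T)}\qquad\text{for all }t\in[0,T],
\]
and \eqref{v:stab} follows.
\end{proof}

\begin{lemma}\label{lm:exist}
For every integer $k\ge k_0$, system \eqref{sysk} has a solution $(u_k,v_k)\in W_k\times W_k$
with $0\le u_k\le k$ and $\delta\euler^{-k^2}\le v_k\le1$.
\end{lemma}

\begin{proof}
Let $K:=\{a\in L^2(Q_k)\mid0\le a\le k\}$, a closed convex subset of $L^2(Q_k)$. For $a\in K$ we
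let $z[a]\in W_k$ solve the inhomogeneous heat equation
\[
 z_t=\na\cdot(\na z-F[a])+f(a),\qquad z(\cdot,0)=u_0,\qquad\text{where }
 F[a]:=\chi\frac{g_k(a)}{v[a]}\na v[a].
\]
By \eqref{v:stab}, the map $K\ni a\mapsto v[a]\in L^2((0,k);V)$ is continuous and has bounded
range. The factor $g_k(a)/v[a]$ lies in $[0,k\euler^{k^2}/\delta]$ by \eqref{v:bounds}, and it
converges in measure whenever $a$ converges in $K$. By (D), the maps $a\mapsto F[a]$ and
$a\mapsto f(a)$ are therefore continuous from $K$ to $L^2(Q_k)$, with bounded range. According to
(A) and (B), $a\mapsto z[a]\in L^2(Q_k)$ is continuous and has relatively compact range. With the
Lipschitz function $P(s):=\min\{\max\{s,0\},k\}$, we may thus apply (C) to
$a\mapsto P(z[a])$, and we obtain $a\in K$ such that $a=P(z)$ for $z:=z[a]$.

We test with $z-a=\Phi'(z)$, where $\Phi(s):=\frac12(s-P(s))^2$. Its gradient is $\na z$ on
$\{z\notin[0,k]\}$ and vanishes a.e.\ elsewhere. On $\{z\notin[0,k]\}$ we have $a\in\{0,k\}$ and
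hence $F[a]=0$. Furthermore, $f(a)(z-a)\le0$ because $f(0)=0$ and $f(k)\le0$, and $\Phi(u_0)=0$
because $0\le u_0\le k$. Consequently $\io\Phi(z(\cdot,t))\le0$ for all $t$, that is, $z=a$. We
set $u_k:=a$ and $v_k:=v[a]$.
\end{proof}

\section{A priori estimates}\label{sec:est}

We fix such a solution for each $k$. Statements about $Q_T$ always refer to $k\ge\max\{k_0,T\}$,
and the constants do not depend on $k$. We begin with the bound provided by the logistic term.

\begin{lemma}\label{lm:u}
For every $T>0$ there is $C_1=C_1(T)$ such that
\[
 \io u_k(\cdot,T)+\iTO u_k^2\le C_1.
\]
\end{lemma}

\begin{proof}
We test the first equation with $1$ and use $f(s)\le\frac{\kappa^2}{2\mu}-\frac\mu2s^2$ to obtain
\[
 \io u_k(\cdot,T)+\frac\mu2\iTO u_k^2\le\io u_0+\frac{\kappa^2}{2\mu}|\Om|T.\qedhere
\]
\end{proof}

The next estimate is the central one. It is the weight $w_k$ in front of $|\na w_k|^2$ that will
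give strong convergence.

\begin{lemma}\label{lm:w}
Let $w_k:=-\log v_k\ge0$. For every $T>0$ there is $C_2=C_2(T)$ such that
\[
 \iTO w_k^2+\iTO(1+w_k)|\na w_k|^2\le C_2.
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{lm:test} to $v_k$, with $\varphi\equiv1$ and $\Phi(s)=\frac12(\log s)^2$ on
$[\delta\euler^{-k^2},1]$. Since $\Phi'(v_k)=-w_k/v_k$ and $\Phi''(v_k)=(1+w_k)/v_k^2$, for
$t\in[0,T]$ we get
\begin{align*}
 \frac12\io w_k^2(\cdot,t)+\itO(1+w_k)|\na w_k|^2&=\frac12\io(\log v_0)^2+\itO u_kw_k\\
 &\le\frac{|\Om|(\log\delta)^2+C_1}2+\frac12\itO w_k^2.
\end{align*}
Gronwall's lemma bounds $\io w_k^2(\cdot,t)$ on $[0,T]$, and hence also the right-hand side.
\end{proof}

To obtain compactness of the densities, we introduce
\[
 \ell_k:=\log(1+u_k),\qquad\theta_k:=\frac{g_k(u_k)}{1+u_k}\in[0,1],\qquad
 J_k:=\na\ell_k-\chi\theta_k\na\log v_k
\]
and $h(s):=\frac{f(s)}{1+s}=(\kappa+\mu)\frac s{1+s}-\mu s$. On $[0,\infty)$, the function $h$ is
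Lipschitz continuous with $|h(s)|\le(\kappa+\mu)s$. The flux in the first equation of
\eqref{sysk} equals $(1+u_k)J_k$, and
$(1+u_k)\na\frac\varphi{1+u_k}=\na\varphi-\varphi\na\ell_k$. Testing with
$\frac\varphi{1+u_k}$ therefore gives
\begin{equation}\label{eq:log}
 \Big[\io\ell_k\varphi\Big]_0^T-\iTO\ell_k\varphi_t
 =\iTO J_k\cdot(\varphi\na\ell_k-\na\varphi)+\iTO h(u_k)\varphi
 \qquad\text{for all }\varphi\in C^1(\overline{Q_T}).
\end{equation}

\begin{lemma}\label{lm:log}
For every $T>0$, the sequence $(\ell_k)_k$ is bounded in $L^2((0,T);V)$ and relatively compact in
$L^2(Q_T)$.
\end{lemma}

\begin{proof}
By Young's inequality, $J_k\cdot\na\ell_k\ge\frac12|\na\ell_k|^2-\frac{\chi^2}2|\na w_k|^2$. As
$0\le\ell_k\le u_k$, the choice $\varphi\equiv1$ in \eqref{eq:log} leads to
\[
 \frac12\iTO|\na\ell_k|^2\le\io u_k(\cdot,T)+\frac{\chi^2}2\iTO|\na w_k|^2+(\kappa+\mu)\iTO u_k,
\]
so the first claim follows from Lemmata \ref{lm:u} and \ref{lm:w}. In particular, $J_k$ is
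bounded in $L^2(Q_T)$ and $G_k:=J_k\cdot\na\ell_k+h(u_k)$ is bounded in $L^1(Q_T)$.

Let $Y:=(W^{n,2}(\Om))^*$. Inserting $\varphi=\zeta(t)\psi(x)$ with $\zeta\in C_0^\infty((0,T))$
and $\psi\in C^\infty(\Ombar)$ into \eqref{eq:log}, we see that the derivative $\ell_{kt}$ in $Y$
is the functional $\psi\mapsto\io(G_k\psi-J_k\cdot\na\psi)$. Here we use that $C^\infty(\Ombar)$
is dense in $W^{n,2}(\Om)$, which is continuously embedded in $V\cap L^\infty(\Om)$. Hence
$\ell_{kt}$ is bounded in $L^1((0,T);Y)$, and (B) applies.
\end{proof}

\section{Construction of a generalized solution}\label{sec:limit}

Compactness of $(\ell_k)_k$ provides the limit $u$. The signals then converge by the stability
estimate, with no further compactness argument.

\begin{lemma}\label{lm:conv}
There are functions $u\ge0$ and $0\le v\le1$ on $\Om\times(0,\infty)$ and a subsequence (not
relabeled) such that, with $\ell:=\log(1+u)$, for every $T>0$ we have
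\begin{alignat}{2}
 &\ell_k\to\ell\ \text{ and }\ \na\ell_k\wto\na\ell&\qquad&\text{in }L^2(Q_T),\label{c:l}\\
 &u_k\to u\ \text{ and }\ g_k(u_k)\to u&&\text{a.e., in }L^1(Q_T)\text{ and weakly in }L^2(Q_T),\label{c:u}\\
 &v_k\to v\ \text{ and }\ \na v_k\to\na v&&\text{a.e.\ and in }L^2(Q_T).\label{c:v}
\end{alignat}
\end{lemma}

\begin{proof}
Lemma \ref{lm:log} and a diagonal argument provide a subsequence and a function $\ell\ge0$ such
that \eqref{c:l} holds for every $T$ and $\ell_k\to\ell$ a.e. With $u:=\euler^\ell-1$, both $u_k$
and $g_k(u_k)=u_k(1-\frac{u_k}k)$ converge to $u$ a.e. Since $0\le g_k(u_k)\le u_k$, Lemma
\ref{lm:u} and (D) give \eqref{c:u}.

On $Q_T$ we have $v_k=v[u_k]$, and $(u_k)_k$ is a Cauchy sequence in $L^1(Q_T)$. By
\eqref{v:stab}, $(v_k)_k$ is a Cauchy sequence in $L^2((0,T);V)$ for every $T$. This defines $v$
and proves \eqref{c:v}, the pointwise convergence holding along a further diagonal subsequence.
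\end{proof}

\subsection{Strong $L^2$-convergence of $\na\log v_k$}

The taxis terms pair $\na\log v_k$ with $g_k(u_k)$ and $\na\ell_k$, for which we only have weak
convergence in $L^2$. The weighted estimate now supplies what is missing.

\begin{lemma}\label{lm:strong}
The function $v$ is positive almost everywhere. For every $T>0$ we have
$\log v\in L^2((0,T);V)$ and
\begin{equation}\label{c:strong}
 \na\log v_k\to\na\log v\qquad\text{in }L^2(Q_T).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{c:v}, Lemma \ref{lm:w} and Fatou's lemma, $\iTO(\log v)^2\le C_2$. Thus $v>0$ a.e., and
hence $\log v_k\to\log v$ and $\na\log v_k=\na v_k/v_k\to\na v/v$ a.e.

Let $R>0$. Where $w_k\le R$ we have $|\na w_k|\le\euler^R|\na v_k|$, and elsewhere $1\le w_k/R$.
For every measurable set $E\subset Q_T$, Lemma \ref{lm:w} therefore yields
\[
 \iint_E|\na\log v_k|^2\le\euler^{2R}\iint_E|\na v_k|^2+\frac1R\iint_Ew_k|\na w_k|^2
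 \le\euler^{2R}\iint_E|\na v_k|^2+\frac{C_2}R.
\]
As $(\na v_k)_k$ converges in $L^2(Q_T)$, the sequence $(|\na v_k|^2)_k$ is uniformly integrable.
Choosing first $R$ large and then $|E|$ small, we see that $(|\na\log v_k|^2)_k$ is uniformly
integrable, too. By (D), $\na\log v_k\to\na v/v$ in $L^2(Q_T)$. Finally, Lemma \ref{lm:w} and (D)
give $\log v_k\to\log v$ in $L^1(Q_T)$, so that $\na v/v$ is the weak gradient of $\log v$.
\end{proof}

\subsection{The limit is a generalized solution}

Lemmata \ref{lm:conv} and \ref{lm:strong} contain the sign conditions and the regularity
\eqref{def:reg}. It remains to take the limit in the three integral relations. Given
$\varphi\in\mathcal D$, we choose $T$ such that $\varphi(\cdot,t)=0$ for $t\ge T$.

\begin{lemma}\label{lm:sub}
The pair $(u,v)$ satisfies \eqref{def:v} and is a very weak subsolution of \eqref{sys}.
\end{lemma}

\begin{proof}
Testing the second equation of \eqref{sysk} with $\varphi$ gives \eqref{def:v} for $(u_k,v_k)$.
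Each term converges by \eqref{c:v} and the weak $L^2$-convergence of $u_k$.

Now let $\varphi\ge0$ satisfy $\partial_\nu\varphi=0$. Testing the first equation with $\varphi$
and using Green's formula, we find
\[
 -\iTO u_k\varphi_t-\io u_0\varphi(\cdot,0)
 =\iTO u_k(\Delta\varphi+\kappa\varphi)+\chi\iTO g_k(u_k)\na\log v_k\cdot\na\varphi
 -\mu\iTO u_k^2\varphi.
\]
By \eqref{c:u} and \eqref{c:strong}, all terms but the last converge to their counterparts in
\eqref{def:sub}. Since $\liminf_{k\to\infty}\iTO u_k^2\varphi\ge\iTO u^2\varphi$ by Fatou's
lemma, \eqref{def:sub} follows.
\end{proof}

\begin{lemma}\label{lm:super}
The pair $(u,v)$ is a weak logarithmic supersolution of \eqref{sys}.
\end{lemma}

\begin{proof}
Let $\varphi\ge0$. Written out, \eqref{eq:log} reads
\begin{align*}
 -\iTO\ell_k\varphi_t-\io\log(1+u_0)\varphi(\cdot,0)
 ={}&\iTO\varphi|\na\ell_k|^2-\iTO\na\ell_k\cdot\na\varphi\\
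 &-\chi\iTO\theta_k\na\log v_k\cdot(\varphi\na\ell_k-\na\varphi)+\iTO h(u_k)\varphi.
\end{align*}
As $0\le\theta_k\le1$ and $\theta_k\to\frac u{1+u}$ a.e., \eqref{c:strong} and (D) show that
$\theta_k\na\log v_k\to\frac u{1+u}\na\log v$ in $L^2(Q_T)$. Moreover, $h(u_k)\to h(u)$ in
$L^1(Q_T)$ by \eqref{c:u}, because $h$ is Lipschitz continuous. Together with \eqref{c:l}, this
shows that every term except the first on the right converges to its counterpart in
\eqref{def:super}. For that term, $\sqrt\varphi\,\na\ell_k\wto\sqrt\varphi\,\na\ell$ in
$L^2(Q_T)$ implies $\liminf_{k\to\infty}\iTO\varphi|\na\ell_k|^2\ge\iTO\varphi|\na\ell|^2$. This
proves \eqref{def:super}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmata \ref{lm:sub} and \ref{lm:super}, the pair $(u,v)$ from Lemma \ref{lm:conv} meets both
requirements of Definition \ref{def:gen}.
\end{proof}

\end{document}
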